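\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\F{\mathcal F}
\newcommand\D{\mathcal D}
\newcommand\X{\mathfrak X}
\newcommand\J{\mathbf J}
\newcommand\RR{\mathbb R}
\newcommand\dd{\mathbf d}
\newcommand\ii{\mathbf i}
\newcommand\om{\omega}
\newcommand\Emb{\operatorname{Emb}}
\newcommand\Diff{\operatorname{Diff}}

\title{Dual pairs in fluid dynamics beyond embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ideal fluid momentum maps are defined on all smooth maps from a compact volume manifold $S$ to a symplectic manifold $M$. Gay-Balmaz and Vizman proved that they form a dual pair on embeddings. We prove the dual pair property at every map with connected fibers and maximal rank almost everywhere. For $\dim S\ge\dim M$ we determine the largest open set on which the property holds. For $\dim S<\dim M$ we give a necessary and sufficient condition outside a set of infinite codimension, and obtain a dual pair on an open dense set. We also extend the EPDiff dual pair to an open dense set in these dimensions.
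\end{abstract}

\tableofcontents

\section{Introduction}

Two Poisson maps defined on the same symplectic manifold form a \emph{dual pair} \cite{We83} when the kernel of each tangent map is the symplectic orthogonal of the other kernel. Fluid dynamics provides two basic infinite dimensional examples.

The first is due to Marsden and Weinstein \cite{MW83}. Let $S$ be a compact $k$-manifold with volume form $\mu$, and let $(M,\om)$ be a symplectic $n$-manifold. The manifold $\F(S,M)$ of smooth maps has the symplectic form $\bar\om(W,V)=\int_S\om(W,V)\mu$. Hamiltonian diffeomorphisms of $M$ and exact volume preserving diffeomorphisms of $S$ act on it. After central extension, their momentum maps are
\begin{equation}\label{euler}
\F(M)^*\stackrel{\hat\J_L}{\longleftarrow}\F(S,M)\stackrel{\hat\J_R}{\longrightarrow}Z^2(S),
\qquad \hat\J_L(f)=f_*\mu,\quad \hat\J_R(f)=-f^*\om .
\end{equation}
The right leg expresses the vorticity of an ideal fluid in Clebsch variables. The second example, due to Holm and Marsden \cite{HM05}, comes from the actions of $\Diff(M)$ and $\Diff(S)$ on $T^*\F(S,M)$. Its left leg gives singular solutions of the EPDiff equation.

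Gay-Balmaz and Vizman proved that \eqref{euler} is a dual pair on the set $\Emb(S,M)$ of embeddings when $H^1(S)=0$ \cite[Theorem 4.5]{GBV12}. They also proved that the EPDiff maps form a dual pair on nowhere vanishing momenta over embeddings \cite[Theorem 5.6]{GBV12}. For exact $\om$, embeddings with $H^1(S)\ne0$ are treated in \cite{GBV19}. For prequantizable $\om$, a group-valued momentum map for all volume preserving diffeomorphisms is constructed in \cite{DR20}. Further dual pairs on spaces of embeddings appear in \cite{GBV15,HV22,HV24}, and reduction on spaces of submersions is considered in \cite{KMV26}.

To our knowledge, the dual pair property of the two examples has been proved only over embeddings. This is a serious restriction. There are no embeddings when $k>n$, so the classical Clebsch variables $S\to\RR^2$ of a three dimensional fluid are excluded. Even for $k<n$, embeddings need not be dense, or exist. The aim of this paper is to find out how far the property extends.

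\paragraph{Plan and results of the paper.}
In Section \ref{point} we introduce the set $\D\subset\F(S,M)$ of maps at which the Hamiltonian group and the full group $\Diff(S,\mu)$ give a dual pair. If $H^1(S)=0$, this is the set where \eqref{euler} is a dual pair. In general the two sets differ by an explicit cohomological condition. We show that maps in $\D$ are \emph{simple}: the connected fibers without critical points fill a dense subset of $S$. The main results, which need no assumption on $H^1(S)$, are converses to this.

\begin{itemize}
\item In all dimensions, $\D$ contains every smooth map with connected fibers and maximal rank almost everywhere (Theorem \ref{monotone}).
\item For $k\ge n$, the largest open subset of $\D$ is the interior of the set of maps with connected fibers (Theorem \ref{largest}).
\item For $k<n$, outside an explicit closed set of infinite codimension, a map lies in $\D$ if and only if it is simple. Hence $\D$ contains an open dense set, as well as every member of a generic finite dimensional family (Theorem \ref{generic}).
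\end{itemize}

We do not describe $\D$ at every smooth map. The natural guess, that $\D$ consists of all simple maps or at least has the same interior, is disproved in Proposition \ref{counter}. Remark \ref{eight} shows that no description in terms of fibers and ranks alone is possible. Section \ref{epdiff} extends the EPDiff dual pair. The Appendix states the main results quoted from the literature.

\section{Dual pairs at a point}\label{point}

In this section we reduce the dual pair property to the vanishing of an integral, and derive a necessary condition.

Manifolds have no boundary, $k\ge1$, and $\F(S,M)$ has the $C^\infty$ topology. We also view $\mu$ as a positive measure. A point of $S$ is \emph{regular} for $f$ if the rank of $Tf$ there is $\min(k,n)$, and \emph{critical} otherwise. The \emph{fibers} of $f$ are the nonempty sets $f^{-1}(y)$.

\subsection*{The two kernels}

We identify $W\in\Gamma(f^*TM)$ with $\beta=\ii_W\om\in\Gamma(f^*T^*M)$ and write $f^*\beta=\beta\circ Tf\in\Omega^1(S)$. Then $\bar\om(W,V)=\int_S\beta(V)\mu$. The tangent maps of \eqref{euler} at $f$ have kernels
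\[
K_L=\Big\{V:\int_S\dd h(V)\mu=0\text{ for all }h\in\F(M)\Big\},\qquad
\hat K_R=\{W:f^*\beta\text{ is closed}\}.
\]
For a divergence free vector field $Z\in\X(S,\mu)$ we have $\bar\om(W,Tf\circ Z)=\int_Sf^*\beta\wedge\ii_Z\mu$. By Poincar\'e duality,
\[
K_R:=\big(Tf\circ\X(S,\mu)\big)^{\bar\om}=\{W:f^*\beta\text{ is exact}\}.
\]
This is the kernel of the tangent map of any momentum map for $\Diff(S,\mu)$, such as $f\mapsto[f^*\theta]$ when $\om=-\dd\theta$, or the group-valued one of \cite{DR20}. Only the space $K_R$ will be used. We set
\[
\D=\{f:K_L^{\bar\om}=K_R\text{ and }K_R^{\bar\om}=K_L\},
\]
and define $\hat\D$ in the same way with $\hat K_R$. Let $H_f\subset H^1(S)$ be the space of classes that have a representative of the form $f^*\beta$. Thus $H_f\cong\hat K_R/K_R$.

\begin{lemma}\label{criterion}
A map $f$ lies in $\D$ if and only if
\begin{equation}\label{pairing}
\int_S\beta(V)\mu=0\quad\text{whenever $V\in K_L$ and $f^*\beta$ is exact.}
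\end{equation}
It lies in $\hat\D$ if and only if $f\in\D$ and $H_f=0$.
\end{lemma}

\begin{proof}
The vectors $X_h\circ f$, with $X_h$ Hamiltonian, lie in $K_R$, and their orthogonal is $K_L$. Hence $K_R^{\bar\om}\subset K_L$. Likewise $Tf\circ\X(S,\mu)\subset K_L$ gives $K_L^{\bar\om}\subset K_R$. Each reverse inclusion is equivalent to \eqref{pairing}. If $f\in\hat\D$, then $\hat K_R=K_L^{\bar\om}\subset K_R$, so $H_f=0$. When $H_f=0$, the two definitions agree.
\end{proof}

For an immersion $H_f=H^1(S)$. For a submersion onto $M$ with connected fibers $H_f=f^*H^1(M)$, since a closed $1$-form vanishing on vertical vectors is basic.

\subsection*{A necessary condition}

\begin{definition}
Let $U_f\subset S$ be the union of the connected fibers of $f$ that contain no critical point. We call $f$ \emph{simple} if $U_f$ is dense, and \emph{monotone} if all its fibers are connected.
\end{definition}

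Let $E$ be the image of the critical set. Over $M\setminus E$ the map $f$ is a proper submersion or a proper immersion, so the number of components of a fiber is upper semicontinuous there. It follows that $U_f$ is open, that $f(U_f)$ is a submanifold of $M$ which is open in $f(S)$, and that $f:U_f\to f(U_f)$ is a submersion. For $k\le n$ it is a diffeomorphism.

The compact set $E$ has zero Hausdorff measure in dimension $\min(k,n)$, by Sard's theorem for $k\ge n$ and by the area formula for $k<n$. Therefore
\begin{equation}\label{sard}
\text{almost every regular point lies in the open set }S':=S\setminus f^{-1}(E).
\end{equation}

\begin{lemma}\label{cases}
If $f$ is not simple, then one of the following holds.
\begin{itemize}
\item[\rm(a)] $f$ has constant rank $r<\min(k,n)$ on a nonempty open set.
\item[\rm(b)] $k\ge n$, and the fiber over some regular value is disconnected.
\item[\rm(c)] $k<n$, and $f$ embeds two disjoint nonempty open sets with the same image.
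\end{itemize}
\end{lemma}

\begin{proof}
If the critical set has interior points, then (a) holds near one of largest rank. Otherwise $S'$ is dense by \eqref{sard}. If $k\ge n$, then $U_f\ne S'$ gives (b).

If $k<n$, choose $x_0\in S'\setminus\overline{U_f}$. Its fiber is a finite set $\{x_0,\dots,x_l\}$. Choose disjoint open sets $B_i$ embedded by $f$, and closed discs $D_i\subset B_i$ around $x_i$. The fiber through any point near $x_0$ meets $D_1\cup\dots\cup D_l$. So for some $i\ge1$ the closed set $D_0\cap f^{-1}(f(D_i))$ contains a nonempty open set $B$. Then $f(B)$ is open in $f(B_i)$, which gives (c).
\end{proof}

\begin{proposition}\label{necessary}
Each of {\rm(a)}, {\rm(b)}, {\rm(c)} implies $f\notin\D$. In particular, every map in $\D$ is simple.
\end{proposition}

\begin{proof}
In case (a), choose coordinates with $f(u,z)=(u,0)$, where $u\in\RR^r$, and write $\mu=\varrho\,du\,dz$. Take a compactly supported $\phi\ne0$ with $\int\phi(u,z)\,dz=0$ for all $u$. Put $V=\varrho^{-1}\phi\,\partial_{y_n}$ and $\beta=\phi\,\dd y_n$. Then $V\in K_L$ and $f^*\beta=0$, but $\int_S\beta(V)\mu=\int\phi^2>0$.

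In cases (b) and (c), there are a chart $\RR^n$ of $M$ and disjoint open sets $B_1,B_2\subset S$, each mapped by a proper submersion onto $\Sigma=\RR^{\min(k,n)}\times0$. Write $f_*(\mu|_{B_i})=\varrho_i\,dy$ on $\Sigma$, with $\varrho_i$ smooth and positive. Take $h\in C_c^\infty(\RR^n)$ whose gradient is not identically zero on $\Sigma$. Put
\[
V=(\varrho_1^{-1}\nabla h)\circ f\text{ on }B_1,\qquad
V=-(\varrho_2^{-1}\nabla h)\circ f\text{ on }B_2,\qquad
\beta=\dd h\circ f\text{ on }B_1,
\]
and extend by zero. Then $V\in K_L$ and $f^*\beta$ is exact, but $\int_S\beta(V)\mu=\int_\Sigma|\nabla h|^2>0$.
\end{proof}

\section{Dual pair for Euler equation: connected fibers}\label{fibers}

In this section we prove \eqref{pairing} for monotone maps that are regular almost everywhere, and then determine the interior of $\D$ for $k\ge n$.

If $f^*\beta=\dd g$ and $f$ is monotone, the function $g$ will descend to $f(S)$. The resulting function need not be smooth, so it cannot be inserted in the definition of $K_L$. We show that it is Lipschitz along Lipschitz curves, which turns out to be enough. The first lemma combines Yomdin's method of Taylor approximation on small cubes \cite{Yo83} with Kurdyka's quasi-convex decomposition.

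\begin{lemma}\label{cover}
Let $f:S\to\RR^m$ and $g:S\to\RR$ be smooth, with $|\dd g(\xi)|\le L|Tf(\xi)|$ for all $\xi\in TS$. There is a constant $C$ such that, for every $0<\rho\le1$, the manifold $S$ is covered by at most $C\rho^{-k}$ compact sets $A_j$ with
\begin{equation}\label{almost}
|g(x)-g(x')|\le C|f(x)-f(x')|+C\rho^{k+1}\qquad\text{for }x,x'\in A_j.
\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $\rho$. Cover $S$ by finitely many closed coordinate cubes, and subdivide them into $O(\rho^{-k})$ cubes of side at most $\rho$. On such a small cube $\Delta$, let $F$ be the Taylor polynomial of $f$ of degree $k$ at the center. Then
\[
|f-F|\le C\rho^{k+1},\qquad |Df-DF|\le C\rho^k\qquad\text{on }\Delta .
\]
The sets $\{(\rho^kx,F(x)):x\in\Delta\}$ all belong to one semialgebraic family, with parameters $\rho$, $\Delta$ and the coefficients of $F$. By Theorem \ref{KP}, $\Delta$ is a union of a bounded number of pieces with the following property: two points $x,x'$ of the same piece are joined by a piecewise $C^1$ arc $c$ in $\Delta$ with
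\[
\int\big(\rho^k|\dot c|+|DF(c)\dot c|\big)\le C\big(\rho^k|x-x'|+|F(x)-F(x')|\big).
\]
Now $|g(x)-g(x')|\le L\int|Df(c)\dot c|$ is at most a constant times the left side. The right side is at most $C|f(x)-f(x')|+C\rho^{k+1}$. We take for the $A_j$ the closures of all these pieces.
\end{proof}

\begin{lemma}\label{descent}
If in addition $f$ is monotone, then $g=h\circ f$ for a continuous function $h$ on $f(S)$. Moreover, $h\circ\gamma$ is Lipschitz for every Lipschitz curve $\gamma:[0,1]\to f(S)$.
\end{lemma}

\begin{proof}
The image of a fiber under $g$ is an interval. By \eqref{almost}, its length is at most $C^2\rho$ for every $\rho$, so it is a point. Hence $g=h\circ f$, and $h$ is continuous because $S$ is compact.

Fix $0\le a<b\le1$ and $\rho$, and put $t_0=a$. Suppose that $t_i<b$ has been defined. The sets $f(A_j)$ are closed and finite in number, so one of them contains both $\gamma(t_i)$ and $\gamma(t)$ for some $t\in(t_i,b]$. Let $t_{i+1}$ be the last time in $[a,b]$ at which $\gamma$ lies in this set. No set can be chosen twice, so we reach $b$ in at most $C\rho^{-k}$ steps. Summing \eqref{almost} gives
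\[
|h(\gamma(b))-h(\gamma(a))|\le C\sum_i|\gamma(t_{i+1})-\gamma(t_i)|+C^2\rho
\le C\operatorname{Lip}(\gamma)(b-a)+C^2\rho .
\]
Now let $\rho\to0$.
\end{proof}

\begin{theorem}\label{monotone}
Every smooth map $f:S\to M$ with connected fibers and maximal rank almost everywhere lies in $\D$.
\end{theorem}

\begin{proof}
Let $V\in K_L$ and $f^*\beta=\dd g$, and normalize $\mu(S)=1$. Embed $M$ in $\RR^m$, and extend covectors on $M$ by zero on normal vectors. Lemma \ref{descent} applies with $L=\max|\beta|$ and gives $g=h\circ f$.

Since $f$ is monotone, $U_f=S'$, and this set has full measure by \eqref{sard}. So $\nu=f_*\mu$ is concentrated on the submanifold $N=f(U_f)$, which is open in $f(S)$. As $U_f\to N$ is a surjective submersion, $h$ is smooth on $N$.

There is a bounded continuous field of covectors $b$ along $N$ such that
\[
\beta=b\circ f\ \text{ on }U_f,\qquad b|_{TN}=\dd(h|_N).
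\]
Indeed, for $k\le n$ we take $b=\beta\circ f^{-1}$. For $k>n$ the set $N$ is open in $M$ and we take $b=\dd h$; the first identity follows from $\beta\circ Tf=\dd h\circ Tf$ and the surjectivity of $Tf$. Put $b=0$ outside $N$.

The vector measure $f_*(V\mu)$ equals $v\nu$ for a bounded Borel vector field $v$ on $\RR^m$. The condition $V\in K_L$ says that $\operatorname{div}(v\nu)=0$. Let $\eta$ be the measure on integral curves of $v$ given by Theorem \ref{super}. All its time marginals equal $\nu$. Hence $\eta$-almost every curve $\gamma$ is a Lipschitz curve in the compact set $f(S)$, and has $\gamma(t)\in N$ for almost all $t$.

For such a curve, $h\circ\gamma$ is Lipschitz by Lemma \ref{descent}. Since $N$ is open in $f(S)$, the chain rule on $N$ gives $(h\circ\gamma)'=b(v)\circ\gamma$ almost everywhere. Therefore
\begin{align*}
\int_S\beta(V)\mu=\int b(v)\,d\nu
&=\int\!\!\int_0^1b(v)(\gamma(t))\,dt\,d\eta(\gamma)\\
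&=\int\big(h(\gamma(1))-h(\gamma(0))\big)\,d\eta(\gamma)
=\int h\,d\nu-\int h\,d\nu=0 .
\end{align*}
This is \eqref{pairing}.
\end{proof}

To identify the interior of $\D$ we need two perturbations.

\begin{lemma}\label{perturb}
Let $k\ge n$.
\begin{itemize}
\item[\rm(i)] If the critical set of $f$ has positive measure, then $f$ is a limit of maps that are not monotone.
\item[\rm(ii)] If $f$ is simple but not monotone, then $f$ is a limit of maps whose fibers over some nonempty open set are disconnected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For some $r<n$, the points of rank $r$ form a set of positive measure. At a point of this set of density one, choose centered coordinates with $f(u,z)=(u,\phi(u,z))$, where $u\in\RR^r$. Then $\partial_z\phi$ vanishes on a set of density one at $0$, so it is flat at $0$. The same holds for $\phi(u,z)-\phi(u,0)$. We multiply this difference by a rescaled cutoff function and subtract it from $\phi$. This arbitrarily small perturbation makes $\phi$ independent of $z$ on a neighborhood $B$ of $0$.

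Choose $\chi\in C_c^\infty(B)$ that equals $1$ at exactly two points $(0,z_1)$ and $(0,z_2)$. Add $\delta\chi$ to the last component of $\phi$, with $\delta>0$ small. The two points are now isolated points of the same fiber.

(ii) Let $f^{-1}(y)$ be disconnected. There is a chart $O\cong\RR^n$ around $y$ such that $f^{-1}(O)$ is the disjoint union of open sets $S_1,S_2$, both meeting this fiber. Choose $\chi\in C_c^\infty(O)$ equal to $1$ near $y$, and regular points $x_i\in S_i$ with $f(x_i)$ arbitrarily close to $y$. On $S_1$, replace $f$ by
\[
f+(\chi\circ f)\big(f(x_2)-f(x_1)\big).
\]
For the new map, the fiber over any point near $f(x_2)$ lies in $S_1\cup S_2$ and meets both sets.
\end{proof}

\begin{theorem}\label{largest}
Let $\dim S\ge\dim M$. The largest open subset of $\F(S,M)$ contained in $\D$ is the interior of the set of maps with connected fibers. On the open dense set of topologically stable maps, $f\in\D$ if and only if $f$ has connected fibers.
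\end{theorem}

\begin{proof}
If all maps near $f$ are monotone, then $f$ is regular almost everywhere by Lemma \ref{perturb}(i). So $f\in\D$ by Theorem \ref{monotone}.

Conversely, let $f\in\D$ fail to be monotone. It is simple, so Lemma \ref{perturb}(ii) applies. By Sard's theorem the approximating maps satisfy (b), so they are not in $\D$. Thus the interior of $\D$ consists of monotone maps, and the two interiors coincide.

Such an $f$ cannot be topologically stable either: it would then itself have disconnected fibers over an open set, and so satisfy (b). Finally, a topologically stable monotone map has a neighborhood of monotone maps, so it lies in $\D$. Stable maps form an open dense set by Theorem \ref{mather}.
\end{proof}

\begin{remark}[Clebsch variables]
This open set contains all fiber bundles with connected fibers, such as the Hopf map $S^3\to S^2$. It also contains the linear projection $S^3\to\RR^2$, a stable fold map whose fibers are circles and points. Since $H^1(S^3)=0$, the original maps \eqref{euler} form a dual pair near both.
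\end{remark}

\section{Dual pair for Euler equation: generic maps}\label{tame}

In this section $k<n$. We show that self-intersections and singularities are allowed, provided that the critical set has codimension two in an algebraic sense. The three lemmas below do not use the symplectic form.

Let $I_x\subset C_x^\infty(S)$ be the ideal of germs generated by the $k\times k$ minors of the Jacobian matrix of $f$.

\begin{definition}
For $k\ge2$, the map $f$ is \emph{tame} if every $x\in S$ is the center of coordinates $(w,s,t)\in\RR^{k-2}\times\RR\times\RR$ such that
\begin{equation}\label{finite}
\dim C_x^\infty(S)/\big(I_x+(w_1,\dots,w_{k-2})\big)<\infty .
\end{equation}
For $k=1$ we require \eqref{finite} with no variables $w$. This means that $f'$ is nowhere flat.
\end{definition}

Immersions are tame. The regular points of a tame map are dense, since $I_x\neq0$ for all $x$. We begin with an estimate of Hartogs type for smooth functions.

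\begin{lemma}\label{bounded}
Let $p(w,s)$ and $q(w,t)$ be monic polynomials of degree $d$ in $s$ and $t$ respectively, with coefficients smooth in $w$. Let $0<\varepsilon\le1$, and let $Z$ be a smooth function on $[-2\varepsilon,2\varepsilon]^k\setminus\{p=q=0\}$. If $pZ$ and $qZ$ extend smoothly to this cube, then $Z$ is bounded on the part of its domain in $[-\varepsilon,\varepsilon]^k$.
\end{lemma}

\begin{proof}
We fix $w$ and omit it; no constant depends on it. We use the fact that every interval of length $\ell$ contains a point where a given monic polynomial of degree $d$ has modulus at least $c\ell^d$, with $c=c(d)>0$.

By density, it suffices to bound $Z(s_*,t_*)$ when $p(s_*)\ne0$. Put $r_j=2^{-j}\varepsilon$ and $N=d(d+1)+1$. For $j\ge0$ choose $s_j$ with
\[
|s_j-s_*|\le r_j^{d+1},\qquad |p(s_j)|\ge c\,r_j^{N-1},
\]
and let $\phi_j(t)=Z(s_j,t)-Z(s_{j+1},t)$. Smoothness of $pZ$ and of $qZ$ gives, respectively,
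\[
|\phi_j^{(N)}(t)|\le Cr_j^{1-N},\qquad |q(t)\phi_j(t)|\le Cr_j^{d+1}.
\]
Divide $[t_*,t_*+r_j]$ into $2N$ equal intervals, and in every second one choose a point where $|q|\ge c(r_j/2N)^d$. At these $N$ points $|\phi_j|\le Cr_j$. Lagrange interpolation with remainder then gives
\[
|\phi_j(t_*)|\le Cr_j+Cr_j^Nr_j^{1-N}\le Cr_j .
\]
Since $Z(s_j,t_*)\to Z(s_*,t_*)$, we get $|Z(s_*,t_*)|\le|Z(s_0,t_*)|+C\sum_jr_j$. The first term is bounded because $|p(s_0)|\ge c\varepsilon^{N-1}$.
\end{proof}

\begin{lemma}\label{extend}
Let $f$ be tame and $k\ge2$. Suppose that $V\in\Gamma(f^*TM)$ has the form $Tf\circ Z$ on the set of regular points. Then $Z$ extends to a smooth vector field on $S$.
\end{lemma}

\begin{proof}
We work near a critical point $x$. By Cramer's rule, $aZ$ extends smoothly near $x$ for every $a\in I_x$. By \eqref{finite} and Theorem \ref{malgrange}, $C_x^\infty(S)/I_x$ is a finitely generated module over the smooth germs in $w$. The Cayley--Hamilton theorem, applied to multiplication by $s$ and by $t$, gives monic polynomials $p(w,s)$ and $q(w,t)$ in $I_x$ of a common degree $d$. Near $x$, the critical set lies in $Y=\{p=q=0\}$.

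For every multi-index $\alpha$, the products $p^{|\alpha|+1}\partial^\alpha Z$ and $q^{|\alpha|+1}\partial^\alpha Z$ extend smoothly to one fixed cube. By Lemma \ref{bounded}, each derivative of $Z$ is bounded outside $Y$ on the cube of half the size.

The set $Y$ is covered by the codimension two submanifolds
\[
\{\partial_s^ip=\partial_t^jq=0,\ \partial_s^{i+1}p\ne0,\ \partial_t^{j+1}q\ne0\},\qquad 0\le i,j<d .
\]
So almost every line segment misses $Y$. Hence each derivative of $Z$ is Lipschitz on the smaller cube minus $Y$, and $Z$ extends smoothly.
\end{proof}

The next lemma uses Tougeron's argument for infinite codimension \cite{To72}.

\begin{lemma}\label{dense}
Tame maps form an open set. For each $a\ge0$, there is a residual set of smooth families $\RR^a\times S\to M$ all of whose members are tame and simple. The tame simple maps contain an open dense subset of $\F(S,M)$.
\end{lemma}

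\begin{proof}
Fix charts, and center them at a variable point $x$ by translation. By Nakayama's lemma, the dimension in \eqref{finite} is at most $l$ if and only if this holds after adding $\mathfrak m_x^{l+1}$ to the ideal. This is a rank condition. It fails exactly when the $(l+1)$-jet of $f$ lies in an algebraic set $W_l$. Since $S$ is compact, tame maps form an open set.

We claim that $\operatorname{codim}W_l\to\infty$. This is clear for $k=1$. For $k\ge2$, choose linear forms $\ell_1,\dots,\ell_n$ on $\RR^k$ such that any $k$ are independent and any two are independent on the plane $w=0$. The minors of $F=(\ell_1^{l+2},\dots,\ell_n^{l+2})$ are nonzero multiples of $\prod_{i\in I}\ell_i^{l+1}$, where $|I|=k$. As $n>k$, their only common complex zero on $w=0$ is the origin. So the jet of $F$ is outside $W_{l'}$ for some $l'>l$.

For any polynomial map $\zeta$ of degree at most $l+1$, the same holds for $F+\lambda\zeta$ with $\lambda\ne0$ small, and hence for $\zeta+F/\lambda$. Thus every $(l+1)$-jet has a prolongation outside $W_{l'}$. Now $W_{l'}$ lies over $W_l$, and it meets the preimage of each irreducible component of $W_l$ in a proper algebraic subset. So $\operatorname{codim}W_{l'}>\operatorname{codim}W_l$, which proves the claim.

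By jet transversality \cite{GG73}, a generic family avoids $W_l$ as soon as $\operatorname{codim}W_l>k+a$. All its members are then tame. A tame map that is not simple satisfies (c). So it has two distinct regular points at which the image germs have contact of every order $l$. This condition on pairs of $l$-jets has codimension $k+(n-k)\binom{k+l}{k}$. For large $l$ this exceeds $2k+a$, and multijet transversality excludes it in a generic family.

Finally, the tame topologically stable maps form an open dense set, by the case $a=0$ and Theorem \ref{mather}. Each is topologically equivalent to a nearby simple map, so its one-point fibers are dense. Its regular set is open and dense, so it is simple.
\end{proof}

\begin{theorem}\label{generic}
Let $\dim S<\dim M$. For a tame map $f$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $f\in\D$;
\item[\rm(ii)] $f$ is simple, that is, $f^{-1}(f(x))=\{x\}$ for a dense set of points $x$;
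\item[\rm(iii)] $K_L=Tf\circ\X(S,\mu)$.
\end{itemize}
Consequently $\D$ contains an open dense subset of $\F(S,M)$, and every member of a generic finite dimensional family of maps.
\end{theorem}

\begin{proof}
By Proposition \ref{necessary}, (i) implies (ii). By Lemma \ref{criterion} and the definition of $K_R$, (iii) implies (i).

Assume (ii) and let $V\in K_L$. On $U_f$ we localize the argument of \cite[Section 4]{GBV12}. Around any point of $f(U_f)$ there is a chart whose whole preimage is embedded by $f$ onto the plane $y_{k+1}=\dots=y_n=0$. Testing $V$ against $h=y_j\phi$, with $j>k$ and $\phi$ compactly supported, shows that $V=Tf\circ Z$ there. Testing against arbitrary compactly supported $h$ then gives $\operatorname{div}_\mu Z=0$. As $U_f$ is dense, both statements hold on the whole regular set.

For $k\ge2$, the field $Z$ extends smoothly by Lemma \ref{extend}. For $k=1$, the critical points are isolated. In a coordinate with $\mu=dx$, we have $V=c_\pm f'$ on the two sides of a critical point, with $c_\pm$ constant. Since $V$ is smooth and $f'$ is not flat, $c_+=c_-$. In both cases $Z\in\X(S,\mu)$ and $V=Tf\circ Z$ by continuity. This proves (iii). The last assertion follows from Lemma \ref{dense}.
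\end{proof}

\begin{remark}[Transitivity]
The proof in \cite{GBV12} shows that each action is infinitesimally transitive on the level sets of the other momentum map. This already fails at an immersion with a double point. A section $\beta$ with $f^*\beta=0$ can vanish at one preimage and not at the other, so it is not of the form $\dd h\circ f$. That a dual pair need not have both transitivity properties was observed in \cite{GBV15}.
\end{remark}

\subsection*{Simple maps outside $\D$}

Tameness cannot be dropped from Theorem \ref{generic}, even for real analytic maps all of whose small perturbations are simple.

\begin{proposition}\label{counter}
Let $S=\{x^2+y^2+z^2=1\}$ with its area form. Let $f:S\to\RR^{364}$ have as components the products of $1-z^2$ with all monomials in $x,y,z$ of degree at most $11$. Then every map near $f$ is simple, but $f\notin\D$.
\end{proposition}

\begin{proof}
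The fiber $f^{-1}(0)$ consists of the two poles, and $f$ is an injective immersion elsewhere. In cylindrical coordinates $\mu=dz\,d\theta$. Since $(1-z^2)\partial_z$ is a smooth vector field on $S$, the field $V=Tf\circ\partial_z$ extends smoothly over the poles. The poles have the same image, so $\int\partial_z(h\circ f)\,dz\,d\theta=0$ for all $h$. Thus $V\in K_L$. Let $g(z)$ equal $0$ near $-1$ and $1$ near $1$. As $f$ is an immersion on the support of $\dd g$, we can write $\dd g=f^*\beta$. Then $\int_S\beta(V)\mu=2\pi$, so $f\notin\D$.

Suppose that maps $f_\nu\to f$ are not simple. By (a) or (c), there are points $p_\nu\ne q_\nu$ and a local diffeomorphism $\psi$ taking $q_\nu$ to $p_\nu$ with $f_\nu\circ\psi=f_\nu$. The $6$-jets at a point of a surface form a space of dimension $28$. So the pairs of $6$-jets at $(p_\nu,q_\nu)$ of the components of $f_\nu$ span a space of dimension at most $28$. After passing to a subsequence, $p_\nu$ and $q_\nu$ converge, necessarily to poles. We use $(x,y)$ as coordinates at each pole, and note that $1-z^2=x^2+y^2$.

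Assume first that the two limits differ. The span of the components of $f$ contains the functions $(x^2+y^2)(1\pm z)^3x^ay^b$ with $a+b\le4$. These have $30$ independent pairs of $6$-jets at the poles. This contradicts the lower semicontinuity of rank.

Assume now that the limits agree. Using a convergent sequence of rotations, we may suppose that $p_\nu$ and $q_\nu$ have the same coordinate $y$. For $i+2j<14$, consider the $i$-th divided difference in $x$ of $\partial_y^j\phi$, with nodes alternating between $p_\nu$ and $q_\nu$. Each node occurs at most $7-j$ times, so this functional depends only on the two $6$-jets of $\phi$. These functionals therefore have rank at most $28$ on the components of $f_\nu$. Their limits $\partial_x^i\partial_y^j\phi(0)/i!$ thus have rank at most $28$ on the components of $f$.

Give $x$ weight $1$ and $y$ weight $2$. The $42$ functions $(x^2+y^2)x^ay^b$ with $a+2b<12$ lie in the span of the components of $f$. Their lowest weight terms $x^{a+2}y^b$ are distinct and have weight less than $14$. So the rank is at least $42$, a contradiction.
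\end{proof}

\begin{remark}[Fibers and ranks do not determine $\D$]\label{eight}
Let $c:S^1\to\RR^2$ be an immersed figure eight with double point $c(a)=c(b)$, and let $\mu=dx$. Put $f=c\circ\tau$, where $\tau$ is a smooth homeomorphism fixing $a$ and $b$, whose derivative vanishes exactly at these two points. The fibers of $f$ and the rank of $Tf$ do not depend on $\tau$. If $\tau'$ is nowhere flat, then $f\in\D$ by Theorem \ref{generic}.

If $\tau'$ is flat at $a$ and $b$, let $V=f'$ on the arc from $a$ to $b$, and $V=0$ elsewhere. Then $V$ is smooth and lies in $K_L$. Take $g$ locally constant near $a$ and $b$ with $g(a)\ne g(b)$, and write $\dd g=f^*\beta$. We get $\int\beta(V)\mu=g(b)-g(a)\neq0$, so $f\notin\D$.
\end{remark}

\section{Dual pair for EPDiff equation}\label{epdiff}

In this section $M$ is any manifold of dimension $n>k$. We apply the lemmas of Section \ref{tame} to the EPDiff momentum maps.

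Using $\mu$, we identify the regular cotangent bundle of $\F(S,M)$ with $\F(S,T^*M)$. For $P:S\to T^*M$ over $Q:S\to M$, the momentum maps of $\Diff(M)$ and $\Diff(S)$ are
\[
\langle\J_L(P),X\rangle=\int_SP\cdot(X\circ Q)\,\mu,\qquad \J_R(P)=(P\cdot TQ)\,\mu .
\]
Each is invariant under the other group \cite[Lemma 5.1]{GBV12}. As in Lemma \ref{criterion}, they form a dual pair at $P$ exactly when $\ker T_P\J_L$ and $\ker T_P\J_R$ are symplectically orthogonal. In a chart, the symplectic form is $\int(\dot Q\cdot\dot P'-\dot P\cdot\dot Q')\mu$, and
\begin{equation}\label{variation}
\langle\dot\J_L,X\rangle=\int_S\big(\dot P_iX^i+P_i\,\partial_jX^i\,\dot Q^j\big)\mu,\qquad
\dot\J_R=\big(\dot P_i\,\dd Q^i+P_i\,\dd\dot Q^i\big)\mu .
\end{equation}

\begin{theorem}\label{EP}
Let $\dim S<\dim M$. Suppose that $Q$ is an immersion, or that $k\ge2$ and $Q$ is tame. Then $\J_L$ and $\J_R$ form a dual pair at $P$ if and only if $Q$ is simple and $P$ is nonzero on a dense subset of $S$. In particular, they form a dual pair on an open dense subset of the regular cotangent bundle of $\F(S,M)$.
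\end{theorem}

\begin{proof}
We use charts in which the relevant part of $Q(S)$ is the plane $\Sigma=\{y_{k+1}=\dots=y_n=0\}$. Below, $\phi$ is a compactly supported function in such a chart, not identically zero on $\Sigma$.

Assume both conditions, and let $(\dot Q,\dot P)\in\ker T_P\J_L$. Near a point of $Q(U_Q)$, insert $X=y_j\phi\,\partial_{y_i}$ with $j>k$ in \eqref{variation}. This gives $P_i\dot Q^j=0$. By density, $\dot Q=TQ\circ Z$ on the regular set, and $Z$ extends smoothly by Lemma \ref{extend} if there are critical points. After subtracting the infinitesimal generator of $Z$, we have $\dot Q=0$. Then \eqref{variation} gives $\dot P=0$ on $U_Q$, hence on $S$. So $\ker T_P\J_L$ consists of generators of $\X(S)$, and these are orthogonal to $\ker T_P\J_R$.

Suppose that $P$ vanishes on an open set, which we may take to be embedded by $Q$. The variations $(\phi\,\partial_{y_n},0)$ and $(0,\phi\,\dd y_n)$, supported in this set, lie in $\ker T_P\J_L$ and $\ker T_P\J_R$ respectively. They are not orthogonal.

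Suppose that $Q$ is not simple. Then (c) holds, and we take $B_i$ and $\varrho_i$ as in the proof of Proposition \ref{necessary}. The variation equal to $(0,(-1)^i\varrho_i^{-1}\phi\,\dd y_n)$ on $B_i$, and to zero elsewhere, lies in $\ker T_P\J_L$. Now restrict the generator of $X=\phi\,\partial_{y_n}$ to $B_1$ and extend it by zero. It lies in $\ker T_P\J_R$, because $\J_R$ is local on $S$ and $\Diff(M)$-invariant. The symplectic product of these two variations is $\pm\int_\Sigma\phi^2\ne0$.

For the last assertion, note that the nowhere vanishing $P$ form an open dense set because $k<n$. For $k=1$, immersions are open and dense as well. We conclude by Lemma \ref{dense}, since $P\mapsto Q$ is continuous and open.
\end{proof}

\appendix
\section{Appendix}

Besides the theorems of Sard and Thom, we used the following four results.

\begin{theorem}[Quasi-convex decomposition; \cite{Ku92}, with parameters \cite{KP06}]\label{KP}
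Let $A\subset\RR^m\times\RR^l$ be semialgebraic. There are a constant $C$ and a finite partition $A=\bigcup_iA^i$ such that, for every $\lambda\in\RR^l$, any two points $y,y'$ of a slice $A^i_\lambda\subset\RR^m$ are joined in this slice by a piecewise $C^1$ arc of length at most $C|y-y'|$.
\end{theorem}

The next statement is the stationary case of \cite[Theorem 8.2.1]{AGS08}. Such decompositions of divergence free measures go back to Smirnov \cite{Sm94}.

\begin{theorem}[Superposition principle]\label{super}
Let $\nu$ be a probability measure on $\RR^m$, and let $v$ be a bounded Borel vector field with $\operatorname{div}(v\nu)=0$. There is a probability measure $\eta$ on $C([0,1],\RR^m)$, concentrated on absolutely continuous solutions of $\dot\gamma=v(\gamma)$, whose image under $\gamma\mapsto\gamma(t)$ is $\nu$ for every $t$.
\end{theorem}

\begin{theorem}[Malgrange preparation; see {\cite[Chapter IV]{GG73}}]\label{malgrange}
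Let $\pi:(\RR^k,0)\to(\RR^l,0)$ be a smooth germ, and let $A$ be a finitely generated module over the smooth germs on $(\RR^k,0)$. If $A/(\pi_1,\dots,\pi_l)A$ is finite dimensional, then $A$ is finitely generated, via $\pi$, over the smooth germs on $(\RR^l,0)$.
\end{theorem}

A map $f$ is \emph{topologically stable} if every nearby smooth map has the form $\varphi\circ f\circ\psi$, with homeomorphisms $\varphi$ of $M$ and $\psi$ of $S$.

\begin{theorem}[Thom--Mather; see \cite{GWPL76}]\label{mather}
For compact $S$, the topologically stable maps form an open dense subset of $\F(S,M)$.
\end{theorem}

\end{document}
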